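\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\I}{\mathcal I}

\title{Compact Max-Flow and Min-Cut Sensitivity Oracles\\ for Any Fixed Number of Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be an unweighted directed graph on $n$ vertices whose $(s,t)$-max-flow has value $\lambda$. Ahi, Choudhary, Pande, Pushpraj and Saggi gave max-flow and min-cut sensitivity oracles of size $O(\lambda n)$ for two edge failures. For more failures, the known fast oracles need space that is quadratic in $n$ or exponential in $\lambda$. We prove the following for every fixed number $k$ of failures.

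\medskip\noindent
{\em 1. Max-Flow Sensitivity Oracle:}
A deterministic oracle of size $O(\lambda n)$ reports an updated maximum flow and a minimum cut in $O(n)$ time. The space is optimal up to the word size.

\medskip\noindent
{\em 2. Min-Cut Sensitivity Oracle:}
For every $\varepsilon>0$, an oracle of size $O(\lambda^{1+\varepsilon}n)$ reports the updated min-cut value in $O(1)$ time. With query time $O(\lambda^\varepsilon)$, size $O(\lambda n\log(2\lambda))$ suffices. Both oracles always answer correctly.

\medskip\noindent
{\em 3. Chains of Small Cuts:}
The second result rests on a structural theorem. A bounded number of chains of nested cuts of bounded size separate every pair of vertices that is separated by a small $(s,t)$-cut, with one vertex still reachable from $s$ and the other still reaching $t$.
\end{abstract}

\section{Introduction}

A sensitivity oracle stores a graph compactly and answers queries about it after a few edges fail. We study such oracles for flows and cuts between a fixed source $s$ and a fixed sink $t$ in an unweighted directed graph $G$ with $n$ vertices. A query is a set $F$ of at most $k$ edges. It asks for a maximum flow, a minimum cut, or their common value in $G-F$.

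Ahi, Choudhary, Pande, Pushpraj and Saggi~\cite{ACPPS} studied this problem in terms of the value $\lambda$ of the maximum flow in $G$. For $k=2$ they showed that $O(\lambda n)$ words suffice and that $\Omega(\lambda n)$ bits are necessary. For larger $k$ they gave a min-cut oracle whose size is exponential in $\lambda$, and no max-flow oracle. This leads to the following question.

\begin{question}
How much of the theory for two failures extends to every fixed number of failures?
\end{question}

Throughout, $k$ and $\varepsilon$ are constants, and $O(\cdot)$ hides factors that depend on them. Space is measured in words.

\subsection{Our Contributions}

\paragraph{Max-flow sensitivity oracle for $k$ failures}
The main max-flow result of~\cite[Theorem~1.2]{ACPPS} updates a maximum flow after two failures in $O(n)$ time, using $O(\lambda n)$ space. Its authors asked whether a compact oracle can do so for $k>2$. We show that the same bounds hold for every $k$.

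\begin{theorem}\label{thm:flow}
For any directed graph $G$ with $(s,t)$-max-flow value $\lambda\ge1$, one can compute in deterministic polynomial time a maximum flow $f$ and an oracle of size $O(\lambda n)$ with the following property. Given a set $F$ of at most $k$ edges, in $O(n)$ time the oracle reports
\begin{enumerate}
\item the edges on which some maximum flow of $G-F$ differs from $f$, and
\item the source side of the nearest $(s,t)$-min-cut of $G-F$.
\end{enumerate}
\end{theorem}

For $k\ge2$ and $\lambda\le n$, the space is optimal up to the word size by~\cite[Theorem~1.4]{ACPPS}. The query time matches the worst-case size of the output.

\paragraph{Min-cut sensitivity oracle for $k$ failures}
When only the value is wanted, a query can be much faster. The oracle of~\cite[Theorem~1.5]{ACPPS} has size $2^{O(L^4\log L)}n\log n$ and query time $2^{O(L^4\log L)}\log n$, where $L=\lambda+k$. Its authors asked for a polynomial dependence on $\lambda$. Choudhary, Kumar and Saggi~\cite{CKS} have since removed the dependence on $\lambda$, at the price of $\widetilde O(n^2)$ space. We obtain space that is linear in $n$ and nearly linear in $\lambda$.

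\begin{theorem}\label{thm:value}
For any directed graph $G$ with $(s,t)$-min-cut size $\lambda\ge1$, the $(s,t)$-min-cut size of $G-F$, for any set $F$ of at most $k$ edges, can be reported
\begin{enumerate}
\item in $O(1)$ time by an oracle of size $O(\lambda^{1+\varepsilon}n)$, and
\item in $O(\lambda^\varepsilon)$ time by an oracle of size $O(\lambda n\log(2\lambda))$.
\end{enumerate}
The oracles are built in expected polynomial time. Their answers are always correct, and the bounds on size and query time hold in the worst case.
\end{theorem}

For bounded $\lambda$ this gives size $O(n)$ and query time $O(1)$, which is optimal. In particular, it gives an $(s,t)$-reachability oracle with these bounds for any fixed number of failures: add a new source with a single edge to $s$. This answers Question~4 of~\cite{ACPPS}, where both bounds had an extra factor of $\log n$. Table~\ref{tab} compares the results.

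\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
\bf Failures & \bf Output & \bf Size & \bf Query time & \bf Reference\\ \hline
2 & value & $O(n^2)$ & $O(1)$ & \cite{BBP}\\
2 & value / flow & $O(\lambda n)$ & $O(1)$ / $O(n)$ & \cite{ACPPS}\\
$k$ & value & $2^{O(L^4\log L)}n\log n$ & $2^{O(L^4\log L)}\log n$ & \cite{ACPPS}\\
$k$ & value / cut & $\widetilde O(n^2)$ & $\widetilde O(1)$ / $\widetilde O(n)$ & \cite{CKS}\\
$k$ & value & $O(\lambda n)$ & $O(\lambda n)$ & from \cite{BCDW}\\ \hline
$k$ & flow and cut & $O(\lambda n)$ & $O(n)$ & Theorem~\ref{thm:flow}\\
$k$ & value & $O(\lambda^{1+\varepsilon}n)$ & $O(1)$ & Theorem~\ref{thm:value}\\
$k$ & value & $O(\lambda n\log(2\lambda))$ & $O(\lambda^\varepsilon)$ & Theorem~\ref{thm:value}\\ \hline
\end{tabular}
\caption{Sensitivity oracles for a fixed pair $(s,t)$ in directed graphs, for constant $k$.}
\label{tab}
\end{table}

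We do not achieve size $O(\lambda n)$ and query time $O(1)$ simultaneously when $\lambda$ is unbounded. The hidden constants are also large. They are doubly exponential in $k$ in Theorem~\ref{thm:flow}, and they come from Ramsey's theorem in Theorem~\ref{thm:value}.

\subsection{Other Related Works}
Baswana, Choudhary and Roditty~\cite{BCR} constructed sparse subgraphs that preserve single-source reachability under $k$ failures. Bansal, Choudhary, Dhanoa and Wardhan~\cite{BCDW} extended this to flows of value at most $\lambda$, using $2^k\lambda n$ edges. Searching their subgraph gives the fifth row of Table~\ref{tab}.

The oracle of~\cite{CKS} is Monte Carlo and also supports edge insertions. It turns a query into a bounded flow problem in the residual graph and solves that problem algebraically, following the reachability oracle of van den Brand and Saranurak~\cite{BS}. Our value oracle starts in the same way, with the matrix of Cheung, Lau and Leung~\cite{CLL}; see also~\cite{AJ,Akmal}. The new step is to compress the part of the matrix that queries need.

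Flow augmentation~\cite{KKPW} underlies the $k$-failure oracle of~\cite{ACPPS}, and a rooted version underlies the strong connectivity oracle of Anand, Saranurak and Wang~\cite{ASW}. We do not use it. We rely instead on the anti-isolation lemma of Marx, which Pilipczuk and Wahlstr\"om~\cite{PW} used to study the structure of small directed cuts.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:flow} proves Theorem~\ref{thm:flow}. Section~\ref{sec:chains} proves the structural theorem, and Section~\ref{sec:value} derives Theorem~\ref{thm:value}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ has $m$ edges. It may have parallel edges, but it has no loops. A word has $\Theta(\log(n+m))$ bits, and dictionaries are static perfect hash tables. For a digraph $D$ and a vertex set $S$, let $d_D(S)$ be the number of edges of $D$ that leave $S$. A \emph{cut} is a set $S\subseteq V$ with $s\in S$ and $t\notin S$. The \emph{nearest} min-cut is the inclusion-wise smallest one.

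Fix $\lambda$ edge-disjoint simple $(s,t)$-paths $P_1,\dots,P_\lambda$, and let $f$ be the flow that they form. Their edges are the \emph{path edges}. Let $H$ be the residual graph of $f$, obtained from $G$ by reversing every path edge. A cut $S$ is \emph{small} if $d_H(S)\le k$. The reverse of a path edge entering $S$ is an edge of $H$ leaving $S$, which gives the following.

\begin{observation}\label{obs:cross}
Let $s\in S\subseteq V$. The paths $P_1,\dots,P_\lambda$ together enter $S$ at most $d_H(S)$ times. Each exit of a path from $S$, other than its first exit, is preceded by its own entry. If $S$ is a cut, then $d_G(S)=\lambda+d_H(S)$.
\end{observation}

An \emph{index set} is a set $J\subseteq[\lambda]$ with $1\le|J|\le k$. There are at most $\lambda^k$ index sets. Let $H_J$ be $H$ together with the edges of the paths $P_l$, $l\in J$. These paths can thus be traversed in both directions in $H_J$. By Observation~\ref{obs:cross}, every small cut satisfies $d_{H_J}(S)\le 3k$.

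For a query $F$, let $J(F)$ be the set of indices of the paths that meet $F$. If there are none, let $J(F)=\{1\}$. A dictionary of the path edges has size $O(\lambda n)$ and gives $J(F)$ in constant time.

Removing the paths indexed by $J=J(F)$ from $f$ leaves a flow $f_F$ in $G-F$. Let $R_F$ be its residual graph in $G-F$. It is obtained from $H_J$ by deleting the edges of $F$ and the reversed edges of the paths $P_l$, $l\in J$. Every cut $S$ satisfies
\begin{equation}\label{eq:res}
d_{G-F}(S)=\lambda-|J|+d_{R_F}(S).
\end{equation}

We use three known tools. Put $c(K)=(K+1)4^{K+1}$.

\begin{lemma}[Covering]\label{lem:cover}
Let $a$ be a vertex of a digraph $D$. Let $\mathcal R$ be a family of vertex sets such that each $R\in\mathcal R$ contains $a$, has $d_D(R)\le K$, and has all its vertices reachable from $a$ in $D[R]$. Then some $c(K)$ or fewer members of $\mathcal R$ have the same union as $\mathcal R$.
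\end{lemma}

\begin{proof}
The anti-isolation lemma~\cite[Lemma~4.3]{PW} states the following. If $Z_1,\dots,Z_N$ are sets of at most $K$ edges, and $a$ reaches $v_i$ in $D-Z_j$ exactly when $i=j$, then $N\le c(K)$. Take a minimal subfamily $R_1,\dots,R_N$ with the same union as $\mathcal R$. Let $v_i$ be a vertex that lies only in $R_i$, and let $Z_i$ consist of the edges leaving $R_i$.
\end{proof}

\begin{theorem}[\cite{BCR}]\label{thm:bcr}
For any digraph $D$, source $a$ and constant $K$, one can compute in polynomial time a subgraph $D'$ of maximum in-degree at most $2^K$ such that, for every set $Z$ of at most $K$ edges, $a$ reaches the same vertices in $D'-Z$ as in $D-Z$.
\end{theorem}

The next lemma is a standard sampling argument~\cite{GW}. A \emph{$p$-sample} of a set keeps each element independently with probability $p$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $(X_j)_{j\in\I}$ be sets such that every subfamily has the same union as at most $c$ of its members. For a $p$-sample $\I'$ of $\I$, the expected number of $j\in\I$ with $X_j\not\subseteq\bigcup_{i\in\I'}X_i$ is at most $c/p$.
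\end{lemma}

\begin{proof}
Let $A_j$ be the event $X_j\not\subseteq\bigcup_{i\in\I'\setminus\{j\}}X_i$. It is independent of the event $j\in\I'$. Both events occur together for at most $c$ indices $j$. Hence $p\sum_j\Pr[A_j]\le c$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{Max-flow Sensitivity Oracle}
A query breaks at most $k$ paths, so at most $k$ augmentations in $R_F$ restore a maximum flow. For one index set $J$, a subgraph with $O(n)$ edges suffices for these augmentations. Storing one for every $J$ would cost $O(\lambda^kn)$.

We instead assign $O(n)$ edges to each single path, so that the edges assigned to the broken paths suffice. An augmenting path moves forward along several broken paths in some order, which we call its pattern. For a given endpoint and a given first path, only $O(1)$ patterns need edges of their own. Every other pattern can be replaced by a shorter one that tolerates more failures.

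\subsection{Min-cut Sensitivity Oracle}
The answer to a query is determined by the ranks of constant-size submatrices of one matrix $M$ with $O(n)$ rows and columns. We need only the entries whose row and column lie on opposite sides of a suitable small cut. For each index set, $O(1)$ chains of cuts separate all these pairs. Along a chain, Gaussian elimination encodes the entries in vertex labels of constant size.

This gives $O(\lambda^k)$ labels per vertex. To discard most of them, we sample the index sets in rounds. In each round, either both vertices of a pair keep their labels for the current index set, or one of them points to a few sampled index sets, one of which works instead.

\section{Maximum-flow Sensitivity Oracle}\label{sec:flow}

\subsection{A Family of Rerouting Subgraphs}

A \emph{pattern} is a nonempty sequence $\sigma=(l_1,\dots,l_p)$ over $[\lambda]$. A \emph{$\sigma$-walk} starts at $s$ and consists of $2p$ consecutive parts, any of which may be empty. Part $2i-1$, called the $i$th \emph{run}, follows $P_{l_i}$ forward. Part $2i$ uses edges of $H$.

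For a set $Z$ of path edges and edges of $H$, let $\Reach(\sigma,Z)$ be the set of endpoints of $\sigma$-walks that avoid $Z$. Every edge of $H$ that leaves this set lies in $Z$. Write $\sigma_{<i}=(l_1,\dots,l_{i-1})$.

\begin{theorem}\label{thm:reroute}
For any constant $q$, one can compute in polynomial time sets $E_1,\dots,E_\lambda\subseteq E(H)$, each of size $O(n)$, with the following property. Let $\Gamma_\sigma$ consist of the edges of $P_l$ and $E_l$ for all $l$ in $\sigma$. If $\sigma$ has length at most $q$ and $|Z|\le q$, then every vertex of $\Reach(\sigma,Z)$ is reachable from $s$ in $\Gamma_\sigma-Z$.
\end{theorem}

Put $K_p=4^{q-p}q$ for $1\le p\le q$. We will show that a pattern of length $p$ tolerates any $Z$ with $|Z|\le K_p$.

\paragraph{A preserver for one pattern}
For $\sigma$ of length $p$, build a graph with $2p$ layers, each a copy of $V$. Layer $2i-1$ carries the edges of $P_{l_i}$, and layer $2i$ carries those of $H$. Join each vertex to its copy in the next layer. The $\sigma$-walks correspond to walks from the first copy of $s$ to the last layer, and each edge has at most $p$ copies.

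Apply Theorem~\ref{thm:bcr} with $K=pK_p$. Let $B_\sigma$ consist of the edges of $H$ that have a copy in the resulting subgraph. Then $O(1)$ edges of $B_\sigma$ enter each vertex. Moreover, if $|Z|\le K_p$, every vertex of $\Reach(\sigma,Z)$ is the end of a $\sigma$-walk that avoids $Z$ and whose $H$-edges lie in $B_\sigma$.

\paragraph{Essential patterns}
Fix a vertex $y\ne s$ and a length $p$. Let $\mathcal F_{y,p}$ be the family of sets $S$ with $s\in S$, $y\notin S$ and $d_H(S)\le K_p$. These sets may contain $t$. Let $\Pi_l(y,p)$ be the longest prefix of $P_l$ that is contained in a member of $\mathcal F_{y,p}$. It is empty if the family is empty.

\begin{definition}
A pattern $\sigma=(l_1,\dots,l_p)$ is \emph{essential for $y$} if, for each $i=2,\dots,p$, there is a set $Z$ with $|Z|\le K_p$ such that $\Reach(\sigma_{<i},Z)$ avoids $y$ and contains a vertex of $P_{l_i}$ outside $\Pi_{l_i}(y,p)$.
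\end{definition}

In particular, every pattern of length one is essential.

\begin{lemma}\label{lem:essential}
For each $y$ and $l$, only $O(1)$ patterns of length at most $q$ start with $l$ and are essential for $y$.
\end{lemma}

\begin{proof}
Fix $p$ and $\sigma_{<i}$. We bound the number of choices for $l_i$. Consider the sets $\Reach(\sigma_{<i},Z)$ with $|Z|\le K_p$ that avoid $y$. Each is the last layer of a reachable set in the layered graph, and at most $pK_p$ edges leave that reachable set. By Lemma~\ref{lem:cover}, at most $c(pK_p)$ of these sets cover their union.

Each covering set $S$ belongs to $\mathcal F_{y,p}$. If it contains a vertex of $P_l$ outside $\Pi_l(y,p)$, then $P_l$ leaves $S$ and enters it again. By Observation~\ref{obs:cross}, this happens for at most $K_p$ indices $l$. So there are at most $K_p\,c(pK_p)$ choices for $l_i$.
\end{proof}

Define $E_l$ as follows. For each $y\ne s$ and each pattern $\sigma$ of length at most $q$ that starts with $l$ and is essential for $y$, include the edges of $B_\sigma$ that enter $y$. Lemma~\ref{lem:essential} gives $|E_l|=O(n)$.

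The construction takes polynomial time. There are polynomially many patterns and sets $Z$. To test whether a prefix lies in a member of $\mathcal F_{y,p}$, compute a minimum cut in $H$ between that prefix and $y$.

\begin{proof}[Proof of Theorem~\ref{thm:reroute}]
We use induction on the length $p$ of $\sigma$, for all $Z$ with $|Z|\le K_p$. Let $U$ be the set of vertices reachable from $s$ in $\Gamma_\sigma-Z$, and suppose that $\Reach(\sigma,Z)\not\subseteq U$.

Take a $\sigma$-walk that avoids $Z$, has its $H$-edges in $B_\sigma$, and ends outside $U$. Stop it at its first vertex $y\notin U$, and call the result $W$. The last edge of $W$ is not in $\Gamma_\sigma$, so it is an edge of $B_\sigma$ that is missing from $E_{l_1}$. Thus $\sigma$ is not essential for $y$. In particular, $p\ge2$.

By induction, $y\notin\Reach(\sigma',Z)$ for every nonempty proper subsequence $\sigma'$ of $\sigma$. Hence, for each $i\ge2$, the set $\Reach(\sigma_{<i},Z)$ avoids $y$, and the $i$th run of $W$ is nonempty. The first vertex $v_i$ of this run lies on $P_{l_i}$ and in $\Reach(\sigma_{<i},Z)$. Since $\sigma$ is not essential, $v_i\in\Pi_{l_i}(y,p)$ for some $i\ge2$.

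Choose $S\in\mathcal F_{y,p}$ containing $\Pi_{l_i}(y,p)$, and put $\sigma'=(l_i,\dots,l_p)$. Let $Z'$ consist of
\begin{enumerate}
\item the edges of $Z$ whose tails lie outside $S$, and
\item the edges of $H$ and of $P_{l_i},\dots,P_{l_p}$ that leave $S$ and do not lie on $W$.
\end{enumerate}
By Observation~\ref{obs:cross}, $|Z'|\le K_p+K_p+(p+K_p)\le K_{p-1}$.

Follow $P_{l_i}$ from $s$ to $v_i$, and then follow the rest of $W$. This is a $\sigma'$-walk to $y$. It avoids $Z'$, because its initial portion stays inside $S$ and $W$ avoids $Z'$. By induction, $\Gamma_{\sigma'}-Z'$ contains a path $Q$ from $s$ to $y$.

Let $e$ be the last edge of $Q$ that leaves $S$. Since $e\notin Z'$, it lies on $W$. So its tail is in $U$, and $e\notin Z$. The later edges of $Q$ have their tails outside $S$ and are not in $Z'$, so they are not in $Z$. As $\Gamma_{\sigma'}\subseteq\Gamma_\sigma$, we get $y\in U$, a contradiction.
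\end{proof}

\subsection{Reporting a Maximum Flow and a Minimum Cut}

The oracle stores the paths, the dictionary of path edges, and the sets $E_l$ of Theorem~\ref{thm:reroute} for $q=4k$. Its size is $O(\lambda n)$.

\paragraph{Query Algorithm}
Let $J=J(F)$. Let $\Gamma$ consist of the edges of $P_l$ and $E_l$ for $l\in J$, and let $R'$ consist of the edges of $\Gamma$ that lie in $R_F$. Compute a maximum flow $g$ and the nearest min-cut $S$ of $R'$. Report $S$ and the edges on which $f_F+g$ differs from $f$.

The value $\nu$ of $g$ is at most $|J|\le k$, by~\eqref{eq:res}. Since $\Gamma$ has $O(n)$ edges, the query takes $O(n)$ time.

\begin{lemma}\label{lem:closed}
Every edge of $R_F$ that leaves $S$ belongs to $R'$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the edges of $\Gamma$ that leave $S$. Exactly $\nu$ of them lie in $R'$, and at most $k$ lie in $F$. Hence the paths indexed by $J$ leave $S$ at most $2k$ times in total, and so they enter it at most $2k$ times. The remaining edges of $Z$ are reverses of such entering edges. Thus $|Z|\le4k$.

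Suppose that an edge $(x,y)$ of $R_F$ leaves $S$ and is not in $\Gamma$. It is then an edge of $H$ outside $Z$. Since $S$ is the nearest min-cut of $R'$, the vertex $x$ is reachable from $s$ in $R'[S]$, and hence in $H_J[S]$.

Call a maximal subpath of $P_l$ inside $S$, for $l\in J$, a \emph{segment}. There are at most $2k$ segments. Choose a walk from $s$ to $x$ in $H_J[S]$ that consists of $H$-edges and as few forward runs along segments as possible. Each segment carries at most one run. Otherwise we could go along that segment, forward or backward, from the start of the first run to the end of the second, and use fewer runs.

Appending $(x,y)$ shows that $y\in\Reach(\sigma,Z)$ for a pattern $\sigma$ over $J$ of length at most $2k+1\le q$. By Theorem~\ref{thm:reroute}, $y$ is reachable from $s$ in $\Gamma-Z$. But no edge of $\Gamma-Z$ leaves $S$.
\end{proof}

So $d_{R_F}(S)=\nu$. By~\eqref{eq:res}, $f_F+g$ is a maximum flow of $G-F$, and $S$ is a minimum cut. Every minimum cut of $R_F$ is also a minimum cut of $R'$, so it contains $S$. This proves Theorem~\ref{thm:flow}.

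\section{Structural Properties of Small Cuts}\label{sec:chains}

Let $S$ be a cut, let $T=V\setminus S$, and let $J$ be an index set. Write $S^J$ for the set of vertices reachable from $s$ in $H_J[S]$. Write $T^J$ for the set of vertices that reach $t$ in $H_J[T]$. Every edge of $H_J$ that leaves $S^J$ or enters $T^J$ goes from $S$ to $T$.

\begin{definition}
An ordered pair $(x,y)$ is \emph{$J$-separated} if some small cut $S$ has $x\in S^J$ and $y\in T^J$.
\end{definition}

For minimum cuts, a maximum flow gives a cover by chains~\cite{PQ,ACPPS}. The following theorem gives a cover for small cuts that need not be minimum. Put $K=3k\,c(3k)$.

\begin{theorem}\label{thm:chains}
For each index set $J$ there are $O(1)$ chains $S_1\subset S_2\subset\cdots$ of cuts with $d_H(S_i)\le K$ such that, for every $J$-separated pair $(x,y)$, some cut in one of the chains contains $x$ and not $y$. The chains can be computed in polynomial time.
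\end{theorem}

All paths and edges in this section are in $H_J$. Let $\mathcal L$ be the family of nonempty unions of the sets $T^J$, over small cuts $S$. By Lemma~\ref{lem:cover} in the reversed graph, each $W\in\mathcal L$ is a union of at most $c(3k)$ such sets. So at most $K$ edges enter $W$. Also $s\notin W$, and every vertex of $W$ reaches $t$ inside $W$.

The family $\mathcal L$ is closed under union. It has polynomial size, because each $T^J$ is determined by its at most $3k$ entering edges. The key fact is an exchange property.

\begin{lemma}\label{lem:exchange}
There is a constant $N_0=N_0(k)$ with the following property. Let $W_1,\dots,W_{N_0}\in\mathcal L$, and let $Q_i$ be a simple path from $s$ to $x_i$ that avoids $W_i$. Then there are $i\ne j$ such that some walk from $s$ to $x_i$ avoids $W_i\cup W_j$.
\end{lemma}

\begin{proof}
An \emph{entry} of $W_i$ is the head of an edge entering $W_i$. There is at least one, since $s$ reaches $t$. List the entries as $y_i^1,\dots,y_i^K$, with repetitions if necessary. Color each pair $i<j$ by the two sets
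\[
\{a: y_i^a\in W_j\}\qquad\text{and}\qquad\{a: y_j^a\in W_i\}.
\]
If $N_0$ is large enough, Ramsey's theorem gives a subsequence $W_1,\dots,W_N$ in which all pairs have the same color and $N>c(K)+(2K+1)^{2K}+2$.

Call $a$ \emph{rising} if it lies in the first of the two sets, and \emph{falling} if it lies in the second. Every $a$ is rising or falling. Otherwise each $y_i^a$ would lie in $W_i$ and in no other set of the subsequence, contradicting Lemma~\ref{lem:cover} in the reversed graph.

Let $1<i<N$, and let $v=y_j^a$ lie on $Q_i$, so that $v\notin W_i$. If $j>i$, then $a$ is not falling, and so it is rising. If $j<i$, then $a$ is not rising, and so it is falling. Therefore
\begin{equation}\label{eq:side}
v\in W_N\setminus W_1\ \text{ if } j>i,\qquad v\in W_1\setminus W_N\ \text{ if } j<i.
\end{equation}

Mark the entries of $W_1$ and $W_N$. A simple path visits the marked vertices in one of at most $(2K+1)^{2K}$ sequences. So there are $1<i<j<N$ such that $Q_i$ and $Q_j$ visit the same marked vertices in the same order. Split both paths at these vertices. Corresponding pieces have the same start and, except for the last pieces, the same end. By~\eqref{eq:side}, each start lies outside $W_N$ or outside $W_1$.

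Suppose that a start lies outside $W_N$. We claim that the piece of $Q_i$ beginning there avoids $W_j$. The start lies on $Q_j$, so it is outside $W_j$. Suppose that the piece meets $W_j$, and let $v$ be its first vertex there. Then $v$ is an entry of $W_j$, so $v\in W_N$ by~\eqref{eq:side}. It is unmarked, because the marked vertices of $Q_i$ lie on $Q_j$. The piece must therefore enter $W_N$ at a marked vertex strictly between its start and $v$. This is impossible, and the claim follows.

Symmetrically, if a start lies outside $W_1$, the piece of $Q_j$ beginning there avoids $W_i$. So from each pair of corresponding pieces we can choose one that avoids $W_i\cup W_j$. The chosen pieces form a walk from $s$ to $x_i$ or to $x_j$. In the latter case, exchange the names $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Call $W\in\mathcal L$ \emph{maximal for $x$} if it is inclusion-wise maximal among the members of $\mathcal L$ that are avoided by some path from $s$ to $x$. Let $\mathcal P$ consist of the sets that are maximal for some vertex.

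Take $N_0$ distinct sets $W_i\in\mathcal P$, with $W_i$ maximal for $x_i$. Lemma~\ref{lem:exchange} gives $i\ne j$ such that a path from $s$ to $x_i$ avoids $W_i\cup W_j\in\mathcal L$. Maximality gives $W_j\subseteq W_i$. So $\mathcal P$ has no antichain of size $N_0$. By Dilworth's theorem it splits into fewer than $N_0$ chains, which can be found by bipartite matching. We take the complements of their members.

Now let a small cut $S$ show that $(x,y)$ is $J$-separated. A path from $s$ to $x$ avoids $T^J$, so $T^J$ lies in a set $W$ that is maximal for $x$. The cut $V\setminus W$ contains $x$ and not $y$.
\end{proof}

\section{Min-cut Sensitivity Oracle}\label{sec:value}

\subsection{From Queries to Matrix Ranks}

For disjoint nonempty sets $X,Y\subseteq V$, let
\[
\kappa(X,Y)=\min\{d_H(S):X\subseteq S\subseteq V\setminus Y\}.
\]
For $F_0\subseteq F$, let $X(F_0)$ consist of $s$ and the tails of the edges of $F_0$. Let $Y(F_0)$ consist of $t$ and their heads.

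\begin{lemma}\label{lem:query}
Let $J=J(F)$. There is a small cut $S$ that is a minimum cut of $G-F$ and has the following property. If $F_0$ is the set of edges of $F$ that leave $S$, then all pairs in $X(F_0)\times Y(F_0)$ are $J$-separated.
\end{lemma}

\begin{proof}
Among the minimum cuts of $G-F$, choose $S$ with the fewest edges of $F$ leaving it. We have $\lambda+d_H(S)-|F_0|=d_{G-F}(S)\le\lambda$, so $S$ is small.

All edges of $R_F$ and of $F$ are edges of $H_J$. So any of them that leaves $S^J$ also leaves $S$. By~\eqref{eq:res}, $S^J$ is a minimum cut of $G-F$, and only edges of $F_0$ among those of $F$ can leave it. By the choice of $S$, all edges of $F_0$ leave it. Hence $X(F_0)\subseteq S^J$. The same argument for the cut $V\setminus T^J$ gives $Y(F_0)\subseteq T^J$.
\end{proof}

The next lemma is a form of the known connection between edge connectivity and rank~\cite{CLL,AJ,Akmal}. We include the argument for completeness. The matrix has $k+1$ rows and $k+1$ columns for each vertex. We write $M[X,Y]$ for the submatrix with the rows of $X$ and the columns of $Y$, and call $M[x,y]$ a \emph{block}.

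\begin{lemma}\label{lem:matrix}
In expected polynomial time one can compute such a matrix $M$, over a prime field whose elements fit in $O(1)$ words, with the following properties for all disjoint nonempty $X,Y\subseteq V$:
\begin{enumerate}
\item $\rank M[X,Y]\le\kappa(X,Y)$;
\item $\rank M[X,Y]\ge\min\{\kappa(X,Y),k+1\}$ if $|X|,|Y|\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex of $H$, attach $k+1$ input edges and $k+1$ output edges whose other endpoints are new vertices. Let $\Lambda$ be indexed by the edges of this graph. Its $(e,e')$ entry is a separate indeterminate if the head of $e$ is the tail of $e'$, and is zero otherwise. Let $M$ be the submatrix of $(I-\Lambda)^{-1}$ whose rows are the input edges and whose columns are the output edges.

Take a set $A$ of input edges and a set $B$ of output edges with $|A|=|B|$. By Jacobi's identity, the minor of $M$ on $A\times B$ is nonzero exactly when $I-\Lambda$, with the rows $B$ and the columns $A$ deleted, is nonsingular. The terms of the latter determinant correspond to bijections that send each edge to itself or to a successor. Different bijections give different monomials. Such a bijection exists exactly when there are $|A|$ edge-disjoint paths from $A$ to $B$. Menger's theorem now gives both properties for the symbolic matrix.

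Substitute random values from a prime field of size $(n+m)^{O(k)}$. The first property survives whenever $I-\Lambda$ is invertible. The second depends on polynomially many nonzero minors, whose numerators have degree $O(n+m)$. By the Schwartz--Zippel lemma, both conditions hold with probability at least $1/2$ for a large enough field. They can be checked in polynomial time, and we repeat if necessary.
\end{proof}

\subsection{Labels for One Index Set}

The proof below uses the matrix reduction familiar from persistent homology~\cite{ZC}.

\begin{lemma}\label{lem:labels}
For each index set $J$, every vertex can be given a \emph{$J$-label} of $O(1)$ words with the following property. From the $J$-labels of $x$ and $y$, a constant-time decoder either returns the correct block $M[x,y]$ or reports failure. It does not fail if $(x,y)$ is $J$-separated.
\end{lemma}

\begin{proof}
Fix a chain $S_1\subset\dots\subset S_z$ from Theorem~\ref{thm:chains}. Let $\pos(v)$ be the least $i$ with $v\in S_i$, or $z+1$ if there is none. The rows and columns of a vertex inherit its position. We give labels that determine $M[x,y]$ whenever $\pos(x)<\pos(y)$. Concatenating them over the $O(1)$ chains proves the lemma.

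Sort the rows and columns by position. The \emph{pivot} of a nonzero row is its last nonzero column. Process the rows in order. From each one, subtract multiples of earlier reduced rows until it is zero or has a new pivot. For a nonzero reduced row $\rho$, let $b(\rho)$ be the position of its original row, and let $e(\rho)$ be the position of its pivot.

Call $\rho$ \emph{alive at $i$} if $b(\rho)\le i<e(\rho)$. The rows alive at $i$ are combinations of rows of $S_i$. They are independent on the columns outside $S_i$, because their pivots are distinct and lie there. So there are at most $\rank M[S_i,V\setminus S_i]\le K$ of them.

Each original row $u$ is a sum $\sum_\rho\alpha_{u,\rho}\,\rho$ over reduced rows with $b(\rho)\le\pos(u)$. Let $w$ be a column with $\pos(w)>\pos(u)$. If $\alpha_{u,\rho}\,\rho[w]\ne0$, then
\[
b(\rho)\le\pos(u)<\pos(w)\le e(\rho).
\]
So $\rho$ is alive both at $\pos(u)$ and at $\pos(w)-1$.

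For row $u$, store its position and the pairs (name of $\rho$, $\alpha_{u,\rho}$) for the rows $\rho$ alive at $\pos(u)$. For column $w$, store its position and the pairs (name of $\rho$, $\rho[w]$) for the rows alive at $\pos(w)-1$. Summing the products over the common names gives $M[u,w]$.
\end{proof}

\subsection{Keeping Few Labels}

\begin{lemma}\label{lem:round}
Let $\I$ be a family of index sets, and let $\I'$ be the union of two independent $p$-samples $\I^1$ and $\I^2$ of $\I$. For each vertex $y$, one can compute in polynomial time
\begin{enumerate}
\item a subfamily of $\I$ of expected size $O(\lambda/p)$, whose members are called \emph{retained by $y$}, and
\item lists $L_1(y),\dots,L_\lambda(y)\subseteq\I'$, each of size $O(1)$,
\end{enumerate}
with the following property. If $J\in\I$ is not retained by $y$ and $(x,y)$ is $J$-separated, then $(x,y)$ is $J'$-separated for some $J'\in\bigcup_{l\in J}L_l(y)$.
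\end{lemma}

\begin{proof}
A \emph{witness for $J$} is a small cut $S$ with $S=S^J$ and $y\in T^J$. Replacing a small cut $S$ by $S^J$ keeps it small and can only enlarge $T^J$. So $(x,y)$ is $J$-separated exactly when $x$ lies in a witness for $J$. A witness is determined by the at most $3k$ edges of $H_J$ that leave it, so all witnesses can be enumerated.

\emph{First sample.}
Let $\Pi_l$ be the longest prefix of $P_l$ contained in a witness for a member of $\I^1$. Retain every $J\in\I$ that has a witness containing a longer prefix of some $P_l$. Prefixes of one path are nested, so Lemma~\ref{lem:sample} with $c=1$ shows that at most $\lambda/p$ index sets are retained in expectation. Let $\I^-$ consist of the others; it contains $\I^1$.

If no member of $\I^1$ has a witness, the prefixes are empty, no member of $\I^-$ has a witness, and we are done. Otherwise, choose a witness $S_l\supseteq\Pi_l$ for some $J_l\in\I^1$. Let $e_l$ be the edge of $P_l$ that leaves the last vertex of $\Pi_l$. It exists because $t\notin S_l$.

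Let $D$ consist of $H$ and, for every $l$, the edges of $P_l$ that come strictly after $e_l$. If $S$ is a witness for a member of $\I^-$, then each $P_l$ first leaves $S$ at or before $e_l$. Thus no first exit belongs to $D$, and Observation~\ref{obs:cross} gives
\begin{equation}\label{eq:2k}
d_D(S)\le2k.
\end{equation}
Let $A_l$ consist of the head of $e_l$ and the tails of the edges of $D$ that leave $S_l$. Then $|A_l|\le2k+1$.

\emph{Second sample.}
For $a\in\bigcup_lA_l$ and $J\in\I^-$, let $X_{a,J}$ consist of the vertices reachable from $a$ in $D[S]$, for some witness $S$ for $J$ that contains $a$. Fix $a$. By~\eqref{eq:2k} and Lemma~\ref{lem:cover}, every subfamily of $(X_{a,J})_{J\in\I^-}$ has the same union as at most $c(2k)$ of its members.

Choose at most $c(2k)$ members of $\I^2\cap\I^-$ whose sets cover $\bigcup_{J'\in\I^2\cap\I^-}X_{a,J'}$. Retain every $J\in\I^-$ for which $X_{a,J}$ is not contained in this union. Conditioned on $\I^1$, the family $\I^2\cap\I^-$ is a $p$-sample of $\I^-$. So Lemma~\ref{lem:sample}, summed over $a$, bounds the expected number of newly retained index sets by $\lambda(2k+1)c(2k)/p$. Let $L_l(y)$ consist of $J_l$ and the index sets chosen for the vertices $a\in A_l$.

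\emph{Correctness.}
Suppose that $J$ is not retained, and let $x$ lie in a witness $S$ for $J$. Take a path $Q$ from $s$ to $x$ in $H_J[S]$. If some edge of $Q$ is not in $D$, the last such edge lies on a path $P_l$ with $l\in J$, at or before $e_l$. Let $Q'$ be the part of $Q$ after that edge. If there is no such edge, let $Q'=Q$ and choose any $l\in J$. In both cases $Q'$ is a path in $D[S]$ that starts in $\Pi_l$ or at the head of $e_l$.

If $Q'$ contains a vertex $a\in A_l$, then $x\in X_{a,J}$. So $x\in X_{a,J'}$ for some $J'\in L_l(y)$, and $x$ lies in a witness for $J'$. Otherwise, $Q'$ starts in $\Pi_l\subseteq S_l$ and never leaves $S_l$. Then $x$ lies in the witness $S_l$ for $J_l$.
\end{proof}

The definition of $J$-separation is symmetric under reversing all edges and exchanging $s$ and $t$. So the lemma also holds for the first vertex $x$ of a pair. We denote the resulting lists by $L'_l(x)$.

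\subsection{The Oracle}

Fix a parameter $r\ge2$, and put $h=\lceil k\log_r\lambda\rceil$. Let $\I_0$ be the family of all index sets. For $0\le i<h$, obtain $\I_{i+1}$ from $\I_i$ as in Lemma~\ref{lem:round}, with $p=1/(2r)$. Each index set survives a round with probability at most $1/r$. Hence the expected size of $\I_h$ is at most $\lambda^k/r^h\le1$.

Besides the dictionary of path edges, the oracle stores the following for every vertex $v$:
\begin{itemize}
\item the lists $L_l(v)$ and $L'_l(v)$ of each round;
\item a dictionary of the $J$-labels of $v$, for every $J$ that $v$ retains in some round, in either role, and for every $J\in\I_h$.
\end{itemize}
The expected size is $O((h+1)r\lambda n)$. We repeat the sampling until the size is at most twice this bound. The matrix $M$ itself is not stored.

\paragraph{Recovering a block}
For $J\in\I_i$, the procedure $\textsc{Block}(x,y,J,i)$ works as follows.
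\begin{enumerate}
\item If $x$ and $y$ both store their $J$-labels and the decoder succeeds, return the block.
\item If $i<h$, call $\textsc{Block}(x,y,J',i+1)$ for every $J'\in\bigcup_{l\in J}(L'_l(x)\cup L_l(y))$, using the lists of round $i$. If any call returns a block, return it.
\item Otherwise, report failure.
\end{enumerate}

\begin{lemma}\label{lem:block}
For a constant $\gamma=\gamma(k)$, the call $\textsc{Block}(x,y,J,0)$ takes $O(\gamma^h)$ time. Any block that it returns equals $M[x,y]$. It returns a block if $(x,y)$ is $J$-separated.
\end{lemma}

\begin{proof}
The recursion has depth at most $h$ and bounded branching. Returned blocks are correct by Lemma~\ref{lem:labels}.

Suppose that $J\in\I_i$ and that $(x,y)$ is $J$-separated. If $i=h$, or if both vertices retain $J$ in round $i$, then Step~1 succeeds. Otherwise, Lemma~\ref{lem:round} or its symmetric version shows that $(x,y)$ is $J'$-separated for some $J'\in\I_{i+1}$ tried in Step~2. The claim follows by downward induction on $i$.
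\end{proof}

\paragraph{Query Algorithm}
Let $J=J(F)$. For each $F_0\subseteq F$ such that $X=X(F_0)$ and $Y=Y(F_0)$ are disjoint, call $\textsc{Block}(x,y,J,0)$ for all $(x,y)\in X\times Y$. Assemble the returned blocks into a matrix, and fill all missing entries with distinct indeterminates. Let $\rho(F_0)$ be the rank of this symbolic matrix. The matrix has constant size, so its minors can be expanded in constant time. Return
\[
\min\Bigl\{\lambda,\ \min_{F_0}\bigl(\lambda+\rho(F_0)-|F_0|\bigr)\Bigr\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $\mu\le\lambda$ be the min-cut size of $G-F$. We first show that no term is smaller than $\mu$. The matrix $M[X,Y]$ is a specialization of the symbolic matrix. So Lemma~\ref{lem:matrix} gives $\rho(F_0)\ge\min\{\kappa(X,Y),k+1\}$.

If $\rho(F_0)\ge k+1$, the term for $F_0$ exceeds $\lambda$. Otherwise, some cut $S$ with $X\subseteq S\subseteq V\setminus Y$ has $d_H(S)\le\rho(F_0)$. All edges of $F_0$ leave $S$, so
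\[
\mu\le d_{G-F}(S)\le\lambda+\rho(F_0)-|F_0|.
\]

Now take $S$ and $F_0$ from Lemma~\ref{lem:query}. By Lemma~\ref{lem:block}, all blocks for this $F_0$ are recovered. Hence $\rho(F_0)=\rank M[X,Y]\le d_H(S)$. The corresponding term is at most $\lambda+d_H(S)-|F_0|=\mu$, so the answer is exactly $\mu$.

The oracle has size $O((h+1)r\lambda n)$ and query time $O(\gamma^h)$. For the first part of the theorem, take $r=\max\{2,\lambda^\varepsilon\}$, so that $h\le\lceil k/\varepsilon\rceil$. For the second, take $r$ to be a constant with $k\log_r\gamma\le\varepsilon$. Then $h+1=O(\log(2\lambda))$ and $\gamma^h\le\gamma\lambda^\varepsilon$.
\end{proof}

\section{Open Problems}\label{sec:open}

The main remaining question is whether size $O(\lambda n)$ and constant query time can be achieved together for min-cut values, for every fixed $k\ge3$ and unbounded $\lambda$. Theorem~\ref{thm:flow} attains this size, and Theorem~\ref{thm:value} attains this query time. The obstacle in our method is that every sampling round costs up to $\lambda$ words per vertex, even when its sampling ratio is constant.

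It would also be useful to reduce the dependence on $k$. Can both oracles be built with only a factor $2^{O(k)}$ in their size? In particular, does Theorem~\ref{thm:chains} hold with $2^{O(k)}$ chains?

\end{document}
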